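\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd,esint}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\title[A short proof of anomalous regularization]{A short proof of anomalous regularization\\ for 2D active scalars with rough transport noise}
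\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galeati, Luongo and Pappalettera proved that Kraichnan noise regularizes the 2D Euler, SQG and IPM equations, in endpoint Besov-type spaces and uniformly in the viscosity. We give an elementary proof of their theorem, with the same exponents and in the full range of parameters. We truncate the increments of the solution at a height depending on the scale and apply Gr\"onwall's lemma to the resulting Yaglom relation. This bounds the second-order structure function by the energy above the truncation level. The supercritical exponents then follow from Chebyshev's inequality, and the (sub)critical ones from a comparison of the solution with its local averages.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the stochastic active scalar equation
\begin{equation}\label{eq:inviscid}
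\begin{cases}
\mathrm{d}\theta+u\cdot\nabla\theta\dd t+\circ\dd W\cdot\nabla\theta=f\dd t,\\
u=\mathscr{R}\theta,\\
\theta|_{t=0}=\theta_0\in L^r_x\cap L^p_x,\quad f\in L^1_T(L^r_x\cap L^p_x),
\end{cases}
\end{equation}
on $[0,T]\times\R^2$, with deterministic data and $1<r\leq2\leq p<\infty$. The constitutive law is one of the following:
\begin{itemize}
\item the Biot--Savart law $\mathscr{R}_{BS}=-\nabla^\perp(-\Delta)^{-1}$, which gives the Euler equations;
\item a divergence-free Calder\'on--Zygmund operator of convolution type $\mathscr{R}_{CZ}$, as in the surface quasi-geostrophic (SQG) and incompressible porous media (IPM) equations.
\end{itemize}
The field $W$ is divergence-free, Brownian in time and of spatial regularity $\alpha\in(0,1)$. The model case is the noise of Kraichnan \cite{Kr68}. Solutions of \eqref{eq:inviscid} are obtained as limits of solutions of
\begin{equation}\label{eq:viscous}
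\mathrm{d}\theta^\nu+u^\nu\cdot\nabla\theta^\nu\dd t+\circ\dd W\cdot\nabla\theta^\nu=(f^\nu+\nu\Delta\theta^\nu)\dd t,\qquad u^\nu=\mathscr{R}\theta^\nu,\qquad\theta^\nu|_{t=0}=\theta^\nu_0.
\end{equation}
Galeati, Luongo and Pappalettera \cite[Theorem 1.2]{GLP26} showed that $\theta^\nu$ gains a positive number of derivatives, with bounds independent of $\nu$. Our purpose is to give a simpler proof of that theorem. The subsequent results of \cite{GLP26}, on integrability, uniqueness and dissipation, are not treated here.

\subsection{Anomalous regularization}

Let $\delta_zg:=g(\cdot+z)-g$. As in \cite{DGP25,GLP26}, the space $\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$ consists of those $\theta\in L^2_{\omega,T,x}$ for which
\[
\llbracket\theta\rrbracket^2_{\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}}:=\sup_{z\neq0}\frac1{|z|^{2\beta}}\,\EE\int_0^T\|\delta_z\theta_t\|_{L^2_x}^2\dd t<\infty.
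\]
Let $h$ be the number of derivatives gained by $\mathscr{R}$, so that $h=1$ for $\mathscr{R}_{BS}$ and $h=0$ for $\mathscr{R}_{CZ}$, and set
\[
\gamma:=\frac{1+h}{2}-\alpha.
\]

\begin{ass}\label{ass:beta}
We have $\alpha\in(0,1)$ and $1<r\leq2\leq p<\infty$, with $r<2$ if $\mathscr{R}=\mathscr{R}_{BS}$. Moreover, one of the following holds:
\begin{itemize}
\item (supercritical regime) $0<\gamma<1/p$, $p>2$ and $\beta:=\min\{1-\alpha,\gamma(p-2)\}$;
\item ((sub)critical regime) $\gamma\geq1/p$ and $\beta:=1-\alpha$.
\end{itemize}
\end{ass}

This is a condensed form of \cite[Assumption 1.1]{GLP26}. To recover the list given there, note that for $\mathscr{R}_{BS}$ the minimum equals $1-\alpha$ exactly when $p\geq3$. For $\mathscr{R}_{CZ}$ it does so exactly when $p>3$ and $\alpha\leq\frac12-\frac1{2p-6}$, and such parameters can be supercritical only if $p>6$.

\begin{thm}[Anomalous regularization, {\cite[Theorem 1.2]{GLP26}}]\label{thm:main}
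Let Assumption \ref{ass:beta} hold, and let $W$ be the Kraichnan noise or any other noise satisfying Assumption \ref{ass:noise}. Let $\theta_0\in L^r_x\cap L^p_x$ and $f\in L^1_T(L^r_x\cap L^p_x)$. Then every vanishing viscosity scheme $\{(\theta_0^\nu,f^\nu,\theta^\nu)\}_{\nu\in(0,1)}$ (Definition \ref{def:scheme}) has the following properties.
\begin{itemize}
\item[i)] The family $\{\theta^\nu\}_{\nu\in(0,1)}$ is bounded in $L^\infty_{\omega,T}(L^r_x\cap L^p_x)\cap\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$.
\item[ii)] For each $s\in[0,\beta)$ its laws are tight in the weighted space $L^2_T\tilde H^s_x$. Along any sequence $\nu_n\to0$ they are tight in the space $\mathcal{E}=C_T\mathcal{B}\cap L^2_T\tilde H^s_x$ of Section \ref{ssec:weighted}.
\item[iii)] Every accumulation point as $\nu\downarrow0$ is the law of a weak solution of \eqref{eq:inviscid} (Definition \ref{def:solution}). This solution belongs to $L^\infty_{\omega,T}(L^r_x\cap L^p_x)\cap\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$, and its paths are almost surely weakly continuous in $L^2_x$.
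\end{itemize}
\end{thm}

All the exponents come from one inequality. Let $V^\nu:=(\theta^\nu,\nabla u^\nu)$ if $h=1$ and $V^\nu:=(\theta^\nu,u^\nu)$ if $h=0$, and define
\begin{equation}\label{eq:Sigma}
\Sigma(\ell):=\sup_{|z|\leq\ell}\EE\int_0^T\|\delta_z\theta^\nu_t\|_{L^2_x}^2\dd t,\qquad
\Gamma(\lambda):=\EE\int_0^T\big\|(|V^\nu_t|-\lambda)_+\big\|_{L^2_x}^2\dd t.
\end{equation}
Proposition \ref{prop:key} states that, for small $\ell$ and uniformly in $\nu$,
\begin{equation}\label{eq:key}
\Sigma(\ell)\lesssim\ell^{2-2\alpha}+\Gamma(\ell^{-2\gamma}).
\end{equation}
The level $\ell^{-2\gamma}$ has a simple meaning. The noise separates two particles to distance $\ell$ in time $\ell^{2-2\alpha}$, while a drift with $|V^\nu|\leq\lambda$ needs time $\ell^{1-h}/\lambda$. These times agree when $\lambda=\ell^{-2\gamma}$, so only larger amplitudes can compete with the noise at scale $\ell$.

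To prove \eqref{eq:key} we write the balance law for a bounded function of $\delta_z\theta^\nu$, comparable to $\min\{|\delta_z\theta^\nu|^2,\lambda^2\}$. Its flux is controlled pointwise by quadratic quantities, so there is no trilinear term to estimate. It then remains to bound $\Gamma$. Chebyshev's inequality gives $\Gamma(\lambda)\lesssim\lambda^{2-p}$, which is the supercritical result. In the (sub)critical regime, averages of $V^\nu$ over balls of radius $\eps\ell$ stay below $\ell^{-2\gamma}$. Hence $\Gamma(\ell^{-2\gamma})\lesssim\Sigma(\eps\ell)$, and this term can be absorbed.

\subsection{Related literature}

\subsubsection{Regularization by Kraichnan noise}
The gain of regularity was observed by Coghi and Maurelli \cite{CM26} for the Euler equations, in negative Sobolev norms. The linear theory was developed in \cite{GGM26,DGP25,Ro25}, the endpoint Besov bound being due to Drivas, Galeati and Pappalettera \cite{DGP25}. Luo and Tang \cite{LT26} use the energy spectrum to treat the Euler and modified SQG equations on the torus. They work with $L^2$ data and subcritical parameters, and reach every Sobolev exponent below $1-\alpha$.

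The closest work is \cite{GLP26}, which contains the only earlier proof of Theorem \ref{thm:main} known to us. It derives from a mollified energy balance a criterion involving a trilinear flux, and then distinguishes six ranges of parameters. The verification uses Sobolev embeddings, a Littlewood--Paley interpolation estimate for localized Besov seminorms, and two decompositions of $\theta^\nu$ into solutions of auxiliary linear SPDEs. Our proof of the Besov bound needs none of these tools, and we use no result of \cite{GLP26}.

\subsubsection{Origin of the ingredients}
Radial balance laws for scalar increments go back to Yaglom \cite{Ya49}, and Kraichnan \cite{Kr94} used their analogues for higher powers of the increment. Integration of the quadratic balance over a ball appears, for the linear model, as a formal argument in the introduction of \cite{DGP25}. Lemma \ref{lem:radial} is a rigorous version of that computation, with a flux term. Composition with bounded functions is familiar from the theory of DiPerna and Lions \cite{DL89}.

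The level $\ell^{-2\gamma}$ already occurs in \cite[Lemma 3.3]{GLP26}, where it serves to split the data when $2<p<3$. Reaching a critical exponent by separating a small part from a bounded part is an idea used in \cite{BGM25,GLP26}. Estimating large values of a function by its distance from a bounded local average is the pseudo-Poincar\'e method, see \cite{Le03,SC09}. The compactness argument is standard. Our contribution is inequality \eqref{eq:key}, its proof by truncated increments, and the observation that it covers every regime.

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the definitions and the basic a priori bounds. Inequality \eqref{eq:key} is proved in Section \ref{sec:general}. Part i) of Theorem \ref{thm:main} is deduced in Section \ref{sec:cases}, and parts ii) and iii) in Section \ref{sec:existence}.

\section{Notation and preliminaries}\label{sec:prelim}

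\subsection{Notation}
The subscripts $\omega$, $T$, $x$ indicate function spaces over $\Omega$, $[0,T]$, $\R^2$, and $\langle\cdot,\cdot\rangle$ is the duality pairing in $x$. The norm of an intersection is the sum of the norms. We write $B_\ell(y)$ for a ball, $B_\ell:=B_\ell(0)$, and $\fint$ for an average. For $z\neq0$ we set $\hat z:=z/|z|$, $P_z^\|:=\hat z\otimes\hat z$ and $P_z^\perp:=I-P_z^\|$. Until the end of Section \ref{sec:cases}, the constant in $\lesssim$ depends only on $\alpha,r,p,T,\mathscr{R}$, the covariance of the noise, and the number $M$ of Definition \ref{def:scheme}.

\subsection{The noise}
The field $W$ is a Wiener process with covariance
\[
\EE[W_t(x)\otimes W_\tau(y)]=(t\wedge\tau)\,C(x-y).
\]
We work with the same class of covariances as \cite{GLP26}.

\begin{ass}\label{ass:noise}
The covariance $C$ is even and divergence-free, and $\hat C\in L^1\cap L^\infty$. There are $c_1,c_2,r_0>0$ such that $Q(z):=C(0)-C(z)$ satisfies
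\[
\Big|Q(z)-c_1|z|^{2\alpha}\big[P_z^\|+(1+2\alpha)P_z^\perp\big]\Big|\leq c_2|z|^2\qquad\text{for }0<|z|\leq r_0.
\]
\end{ass}

In particular $Q$ is continuous, symmetric and divergence-free. Set $Q_L:=Q:P_z^\|$ and $Q_N:=Q:P_z^\perp$. After decreasing $r_0$, we may assume that $r_0\leq1$ and
\begin{equation}\label{eq:QLN}
\tfrac12c_1|z|^{2\alpha}\leq Q_L\leq2c_1|z|^{2\alpha},\qquad|Q_N-(1+2\alpha)Q_L|\leq4c_2|z|^2\qquad\text{for }0<|z|\leq r_0.
\end{equation}
We use the standard expansion (see \cite[Section 2.1]{GL25})
\begin{equation}\label{eq:series}
W_t=\sum_k\sigma_kW^k_t,\qquad\sum_k\sigma_k(x)\otimes\sigma_k(y)=C(x-y).
\end{equation}
Here the $W^k$ are independent real Brownian motions, and the $\sigma_k$ are smooth, bounded, divergence-free fields depending only on $C$.

\begin{example}[Kraichnan noise]
Let $\hat C(\xi)=(1+|\xi|^2)^{-1-\alpha}P_\xi^\perp$. Up to a positive factor,
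\[
Q(z)=\int_{\R^2}(1-\cos(\xi\cdot z))(1+|\xi|^2)^{-1-\alpha}P^\perp_\xi\dd\xi.
\]
Replacing $(1+|\xi|^2)^{-1-\alpha}$ by $|\xi|^{-2-2\alpha}$ produces an error $O(|z|^2)$, because $|\xi|^2$ times their difference is integrable. By scaling and rotation invariance, the new integral equals $|z|^{2\alpha}(aP^\|_z+bP^\perp_z)$ with $a>0$. It is divergence-free, which forces $b=(1+2\alpha)a$. Thus Assumption \ref{ass:noise} holds.
\end{example}

\subsection{The operators $\mathscr{R}$}
Set $\mathscr{K}g:=(g,\nabla^h\mathscr{R}g)$, so that $V^\nu=\mathscr{K}\theta^\nu$. The operator $\mathscr{K}$ commutes with translations. The Calder\'on--Zygmund and Hardy--Littlewood--Sobolev inequalities \cite{St70} give
\begin{equation}\label{eq:CZ}
\|\mathscr{K}g\|_{L^q_x}\leq c_q\|g\|_{L^q_x}\quad(1<q<\infty),\qquad\|\mathscr{R}_{BS}\,g\|_{L^{2q/(2-q)}_x}\leq c_q\|g\|_{L^q_x}\quad(1<q<2).
\end{equation}
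In both cases, therefore, $\mathscr{R}$ is continuous from $L^r_x\cap L^p_x$ to $L^2_{\rm loc}$.

\subsection{Weak solutions and viscous approximations}

\begin{definition}\label{def:solution}
A weak solution of \eqref{eq:inviscid} consists of a filtered probability space satisfying the usual conditions, a Wiener process $W$ with covariance $C$ relative to the filtration, and a progressively measurable $L^2_x$-valued process $\theta$ with the following properties. Almost surely, $\theta$ belongs to $L^2_{T,x}$ and is continuous in time as a distribution, and $u=\mathscr{R}\theta$ and $u\theta$ are locally integrable. For each $\phi\in C_c^\infty(\R^2)$, almost surely and for all $t\in[0,T]$,
\begin{equation}\label{eq:weak}
\begin{split}
\langle\theta_t-\theta_0,\phi\rangle-\int_0^t\Big(\langle u_\tau\theta_\tau,\nabla\phi\rangle+\tfrac12\langle\theta_\tau,C(0):D^2\phi\rangle&+\langle f_\tau,\phi\rangle\Big)\dd\tau\\
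&=\sum_k\int_0^t\langle\theta_\tau,\sigma_k\cdot\nabla\phi\rangle\dd W^k_\tau.
\end{split}
\end{equation}
\end{definition}

Solutions of \eqref{eq:viscous} are defined in the same way, with the additional viscous term. As in \cite[Section 2.4]{GLP26}, they are always taken in the class
\begin{equation}\label{eq:class}
\theta^\nu\in L^\infty_{\omega,T}(L^1_x\cap L^\infty_x)\cap L^2_{\omega,T}H^1_x.
\end{equation}
By \eqref{eq:CZ}, it follows that $u^\nu\in L^\infty_{\omega,T}L^4_x$ and $\nabla u^\nu\in L^2_{\omega,T,x}$. These bounds may depend on $\nu$, and serve only to justify the computations.

\begin{definition}\label{def:scheme}
A vanishing viscosity scheme is a family $\{(\theta^\nu_0,f^\nu,\theta^\nu)\}_{\nu\in(0,1)}$ in which $\theta^\nu$ solves \eqref{eq:viscous} with deterministic data $\theta_0^\nu\in L^1_x\cap L^\infty_x$, $f^\nu\in L^1_T(L^1_x\cap L^\infty_x)$ such that
\[
M:=\sup_{\nu\in(0,1)}\Big(\|\theta_0^\nu\|_{L^r_x\cap L^p_x}+\|f^\nu\|_{L^1_T(L^r_x\cap L^p_x)}\Big)<\infty,
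\]
and such that $\theta_0^\nu\to\theta_0$ in $L^r_x\cap L^p_x$ and $f^\nu\to f$ in $L^1_T(L^r_x\cap L^p_x)$ as $\nu\to0$.
\end{definition}

We recall It\^o's formula for integral functionals, cf.\ \cite[Sections 3--4]{Kry13}. Suppose that $v\in L^\infty_{\omega,T}L^2_x\cap L^2_{\omega,T}H^1_x$ satisfies $\mathrm{d}v=(A+g)\dd t+\sum_kb_k\dd W^k$, with progressive $A\in L^2_{\omega,T}H^{-1}_x$ and $(b_k)\in L^2_{\omega,T,x}(\ell^2)$, and with $g\in L^1_TL^2_x$. If $\Phi\in C^2(\R)$ has bounded second derivative and $\Phi(0)=\Phi'(0)=0$, then
\begin{equation}\label{eq:ito}
\mathrm{d}\int\Phi(v)\dd x=\Big(\langle\Phi'(v),A+g\rangle+\frac12\sum_k\langle\Phi''(v),b_k^2\rangle\Big)\dd t+\sum_k\langle\Phi'(v),b_k\rangle\dd W^k,
\end{equation}
and the last term is a martingale. Indeed, for a spatial mollification $v^\eps$ this is the scalar formula integrated in $x$. One can let $\eps\to0$ because $\Phi'(v^\eps)\to\Phi'(v)$ in $L^2_{\omega,T}H^1_x$ and, at each time, boundedly in $L^2_x$, while $\Phi''(v^\eps)\to\Phi''(v)$ boundedly almost everywhere.

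\begin{lem}\label{lem:apriori}
Every vanishing viscosity scheme satisfies, almost surely,
\begin{equation}\label{eq:apriori}
\sup_{t\leq T}\|\theta^\nu_t\|_{L^2_x}\leq\sup_{t\leq T}\|\theta^\nu_t\|_{L^r_x\cap L^p_x}\leq M,\qquad\nu\int_0^T\|\nabla\theta^\nu_t\|^2_{L^2_x}\dd t\leq M^2.
\end{equation}
Moreover, for each $\eta>0$ there are deterministic $\kappa,\nu_0>0$ such that, almost surely,
\begin{equation}\label{eq:equi}
\sup_{t\leq T}\big\|(|\theta^\nu_t|-\kappa)_+\big\|_{L^p_x}\leq\eta\qquad\text{if }\nu\leq\nu_0.
\end{equation}
\end{lem}

\begin{proof}
Apply \eqref{eq:ito} to $\theta^\nu$. The transport terms vanish because $u^\nu$ and $\sigma_k$ are divergence-free, and the quadratic variation cancels the term containing $C(0)$. Thus
\begin{equation}\label{eq:onepoint}
\int\Phi(\theta^\nu_t)\dd x+\nu\int_0^t\langle\Phi''(\theta^\nu),|\nabla\theta^\nu|^2\rangle\dd\tau=\int\Phi(\theta^\nu_0)\dd x+\int_0^t\langle\Phi'(\theta^\nu),f^\nu\rangle\dd\tau.
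\end{equation}
For convex $\Phi$ we may drop the viscous term. The resulting inequality extends to $\Phi(a)=(|a|-\kappa)_+^q$ with $q>1$, $\kappa\geq0$: approximate $\Phi'$ uniformly on the range of $\theta^\nu$ by smooth, odd, nondecreasing functions, and use that $\theta^\nu_t\in L^1_x$ and $f^\nu\in L^1_{T,x}$. By H\"older's inequality, $y(t):=\|(|\theta^\nu_t|-\kappa)_+\|_{L^q_x}$ then satisfies
\[
y(t)^q\leq y(0)^q+q\int_0^ty^{q-1}\|f^\nu\one_{\{|\theta^\nu|>\kappa\}}\|_{L^q_x}\dd\tau,\quad\text{whence}\quad
y(t)\leq y(0)+\|f^\nu\one_{\{|\theta^\nu|>\kappa\}}\|_{L^1_TL^q_x}.
\]
The choices $\kappa=0$ and $q=r,p$ give the first bound in \eqref{eq:apriori}. The second follows from \eqref{eq:onepoint} with $\Phi(a)=a^2$. Finally, take $q=p$ and $\kappa>0$. Since $\|\one_{\{|\theta^\nu_t|>\kappa\}}\|_{L^p_x}\leq M/\kappa$,
\[
y(t)\leq\|\theta_0^\nu-\theta_0\|_{L^p_x}+\|f^\nu-f\|_{L^1_TL^p_x}+\|(|\theta_0|-\kappa)_+\|_{L^p_x}+\|(|f|-\sqrt\kappa)_+\|_{L^1_TL^p_x}+\frac{TM}{\sqrt\kappa}.
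\]
The first two terms vanish as $\nu\to0$, and the others as $\kappa\to\infty$.
\end{proof}

\subsection{Path spaces}\label{ssec:weighted}
Let $w(x):=(1+|x|^2)^{-2}$, and let $\tilde H^s_x$ be the space with norm $\|wg\|_{H^s_x}$. Let $\mathcal{B}$ be the closed ball of radius $M$ in $L^r_x\cap L^p_x$, with the weak topology. It is compact and metrizable. Fix a sequence $\{\phi_j\}_{j\geq1}\subset C_c^\infty(\R^2)$ which is dense in $L^2_x$. Convergence in $\mathcal{B}$ is equivalent to convergence of all the pairings with the $\phi_j$, and also to weak convergence in $L^2_x$. As in \cite{GLP26}, we use the Polish space
\[
\mathcal{E}:=C_T\mathcal{B}\cap L^2_T\tilde H^s_x,\qquad s\in[0,\beta).
\]

\section{A general estimate for the structure function}\label{sec:general}

Here we prove \eqref{eq:key}. We fix $\nu$ and omit it from the notation. The first step is a balance law for nonlinear functions of the increments.

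\begin{lem}\label{lem:balance}
Let $\Phi\in C^2(\R)$ satisfy $\Phi\geq0$, $\Phi(0)=0$ and $|\Phi''|\leq2$, and set
\[
S_\Phi(z):=\EE\int_0^T\!\!\int\Phi(\delta_z\theta)\dd x\dd t,\qquad J_\Phi(z):=\EE\int_0^T\!\!\int\Phi(\delta_z\theta)\,\delta_zu\dd x\dd t.
\]
Then $S_\Phi\in C^2$, $J_\Phi\in C^1$, and on $\R^2$ we have
\[
0\leq S_\Phi\leq4TM^2,\qquad Q:D^2S_\Phi-\nabla\cdot J_\Phi\leq20M^2.
\]
\end{lem}

\begin{proof}
We have $\Phi(a)\leq a^2$ and $|\Phi'(a)|\leq2|a|$, so the first bound follows from \eqref{eq:apriori}. Write $\theta^z:=\theta(\cdot+z)$ and $v:=\theta^z-\theta$. For almost every $(\omega,t)$ we have $\theta\in H^1_x$, and
\[
\nabla_z\int\Phi(v)\dd x=\int\Phi'(v)\nabla\theta^z\dd x=\int\Phi'(\theta-\theta^{-z})\nabla\theta\dd x.
\]
Differentiating once more and translating back, we get
\begin{equation}\label{eq:D2}
D_z^2\int\Phi(v)\dd x=\int\Phi''(v)\,\nabla\theta^z\otimes\nabla\theta\dd x.
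\end{equation}
Next, $\delta_z(u\cdot\nabla\theta)=\delta_zu\cdot\nabla\theta^z+u\cdot\nabla v$. Since $\nabla\cdot u=0$, we have $\int u\cdot\nabla\Phi(v)\dd x=0$ and
\begin{equation}\label{eq:div}
\nabla_z\cdot\int\Phi(v)\,\delta_zu\dd x=\int\Phi'(v)\,\delta_zu\cdot\nabla\theta^z\dd x=\langle\Phi'(v),\delta_z(u\cdot\nabla\theta)\rangle.
\end{equation}
All the $z$-derivatives involved are continuous in $z$. By \eqref{eq:class}, locally in $z$ they are dominated by a multiple of $\|\theta\|_{H^1_x}^2+\|\nabla u\|_{L^2_x}^2\in L^1_{\omega,T}$. Hence they commute with $\EE\int_0^T$.

For fixed $z$, the increment solves
\[
\mathrm{d}v=\Big(\tfrac12C(0):D^2v+\nu\Delta v-\delta_z(u\cdot\nabla\theta)+\delta_zf\Big)\dd t-\sum_k\delta_z(\sigma_k\cdot\nabla\theta)\dd W^k,
\]
and \eqref{eq:series} gives
\[
\frac12\sum_k|\delta_z(\sigma_k\cdot\nabla\theta)|^2=\frac12\nabla v\cdot C(0)\nabla v+\nabla\theta^z\cdot Q(z)\nabla\theta.
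\]
Apply \eqref{eq:ito} and take expectations. The terms containing $C(0)$ cancel, and \eqref{eq:D2}--\eqref{eq:div} yield
\[
Q:D^2S_\Phi-\nabla\cdot J_\Phi=\EE\int\big(\Phi(v_T)-\Phi(v_0)\big)\dd x+\EE\int_0^T\!\!\int\Big(\nu\Phi''(v)|\nabla v|^2-\Phi'(v)\,\delta_zf\Big)\dd x\dd t.
\]
By \eqref{eq:apriori}, the right-hand side is at most $4M^2+8M^2+8M^2$.
\end{proof}

The second step is deterministic. It turns the balance into a differential inequality in the radius.

\begin{lem}\label{lem:radial}
Let $S\in C^2$ and $J\in C^1$ satisfy $0\leq S\leq K$ and $Q:D^2S-\nabla\cdot J\leq K$ on $\R^2$. Then the function
\[
Y(\varrho):=\varrho^{-2\alpha}\fint_{\partial B_\varrho}Q_LS
\]
satisfies, in the sense of distributions on $(0,r_0)$,
\[
Y'(\varrho)\leq\varrho^{-2\alpha}\fint_{\partial B_\varrho}|J|+(1+4c_2)K\varrho^{1-2\alpha}.
\]
\end{lem}

\begin{proof}
Given $0\leq\psi\in C_c^\infty(0,r_0)$, let $\varphi(z):=\int_{|z|}^\infty\psi$. Then $0\leq\varphi\in C^\infty_c(\R^2)$ and, with $\varrho=|z|$,
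\[
\nabla\varphi=-\psi\,\hat z,\qquad Q:D^2\varphi=-\psi'Q_L-\frac\psi\varrho Q_N,\qquad\int\varphi\dd z=\pi\int\psi\varrho^2\dd\varrho.
\]
As $Q$ is symmetric and divergence-free, $\int\varphi\,Q:D^2S=\int S\,Q:D^2\varphi$. Testing the hypothesis with $\varphi$ thus gives $\int(S\,Q:D^2\varphi+J\cdot\nabla\varphi)\leq K\int\varphi$. In polar coordinates, since $\psi$ is arbitrary, this implies
\[
\Big(\varrho\fint_{\partial B_\varrho}Q_LS\Big)'\leq\fint_{\partial B_\varrho}Q_NS+\varrho\fint_{\partial B_\varrho}|J|+\frac K2\varrho^2.
\]
The left-hand side equals $(\varrho^{1+2\alpha}Y)'=\varrho^{1+2\alpha}Y'+(1+2\alpha)\fint_{\partial B_\varrho}Q_LS$. To conclude, use the second bound in \eqref{eq:QLN} and divide by $\varrho^{1+2\alpha}$.
\end{proof}

We now choose $\Phi$. Recall the quantities $\Sigma$ and $\Gamma$ from \eqref{eq:Sigma}.

\begin{prop}\label{prop:key}
If $\gamma>0$, then $\Sigma(\ell)\lesssim\ell^{2-2\alpha}+\Gamma(\ell^{-2\gamma})$ for all $\ell\in(0,r_0)$ and $\nu\in(0,1)$.
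\end{prop}

\begin{proof}
Set
\[
\lambda:=\ell^{-2\gamma},\qquad\Phi(a):=\frac{\lambda^2a^2}{\lambda^2+a^2}.
\]
Then $\frac12\min\{a^2,\lambda^2\}\leq\Phi(a)\leq\lambda^2$, and $\Phi''(\lambda a)=2(1-3a^2)(1+a^2)^{-3}\in[-2,2]$. Hence Lemmas \ref{lem:balance} and \ref{lem:radial} apply to $S_\Phi$ and $J_\Phi$, with $K\lesssim1$. By \eqref{eq:QLN}, the corresponding function $Y(\varrho)$ is comparable to $\fint_{\partial B_\varrho}S_\Phi$. It is continuous, and $Y(0^+)=0$ because $S_\Phi(0)=0$.

\emph{Step 1: the flux.} We have $|\delta_zu|\leq2|z|^hg$, where
\[
g:=\int_0^1|V(\cdot+\tau z)|\dd\tau\quad\text{if }h=1,\qquad g:=\tfrac12\big(|V|+|V(\cdot+z)|\big)\quad\text{if }h=0.
\]
As $g$ is an average of translates of $|V|$, Jensen's inequality gives $\|(g-\lambda)_+\|_{L^2_x}\leq\|(|V|-\lambda)_+\|_{L^2_x}$. Since $\Phi\leq\lambda\sqrt\Phi$, we also have the pointwise bound
\[
g\,\Phi\leq\lambda\Phi+\lambda(g-\lambda)_+\sqrt\Phi\leq2\lambda\big(\Phi+(g-\lambda)_+^2\big).
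\]
Therefore
\begin{equation}\label{eq:flux}
|J_\Phi(z)|\leq4\lambda|z|^h\big(S_\Phi(z)+\Gamma(\lambda)\big).
\end{equation}

\emph{Step 2: Gr\"onwall's lemma.} Insert \eqref{eq:flux} in Lemma \ref{lem:radial} and integrate from $0$. Since $h-2\alpha=2\gamma-1$, we find
\[
Y(\varrho)\lesssim\ell^{2-2\alpha}+\int_0^\varrho\lambda\tau^{2\gamma-1}\big(Y(\tau)+\Gamma(\lambda)\big)\dd\tau\qquad\text{for }\varrho\leq\ell.
\]
By the choice of $\lambda$, we have $\int_0^\ell\lambda\tau^{2\gamma-1}\dd\tau=1/(2\gamma)$. Gr\"onwall's lemma then gives
\begin{equation}\label{eq:average}
\fint_{B_\ell}S_\Phi\lesssim\sup_{\varrho\leq\ell}Y(\varrho)\lesssim\ell^{2-2\alpha}+\Gamma(\lambda).
\end{equation}

\emph{Step 3: conclusion.} Let $S(z):=\EE\int_0^T\|\delta_z\theta_t\|^2_{L^2_x}\dd t$. The elementary inequality
\[
|a-b|\leq\min\{|a-b|,2\lambda\}+(|a|-\lambda)_++(|b|-\lambda)_+,
\]
together with $|\theta|\leq|V|$, shows that $S\lesssim S_\Phi+\Gamma(\lambda)$. Now fix $|z|\leq\ell$. The ball $B_{\ell/2}(z/2)$ lies in $B_\ell$ and is invariant under $y\mapsto z-y$. Averaging the inequality $S(z)\leq2S(y)+2S(z-y)$ over $y$ in this ball, we obtain
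\[
S(z)\leq16\fint_{B_\ell}S\lesssim\fint_{B_\ell}S_\Phi+\Gamma(\lambda).
\]
The claim follows from \eqref{eq:average}.
\end{proof}

\section{Anomalous regularization in the two regimes}\label{sec:cases}

We prove part i) of Theorem \ref{thm:main}. The bound in $L^\infty_{\omega,T}(L^r_x\cap L^p_x)$ is contained in \eqref{eq:apriori}. Since $\Sigma\leq4TM^2$, it suffices to bound $\ell^{-2\beta}\Sigma(\ell)$ for $\ell\leq\ell_0$, with both the bound and $\ell_0\in(0,r_0)$ independent of $\nu$.

\subsection{Case 1: $0<\gamma<1/p$ and $p>2$}
For $a\geq0$ we have $(a-\lambda)_+^2\leq\lambda^{2-p}a^p$. Hence \eqref{eq:CZ} and \eqref{eq:apriori} give $\Gamma(\lambda)\lesssim\lambda^{2-p}$, and by Proposition \ref{prop:key}
\[
\Sigma(\ell)\lesssim\ell^{2-2\alpha}+\ell^{2\gamma(p-2)}\lesssim\ell^{2\beta}.
\]

\subsection{Case 2: $\gamma\geq1/p$}
Here $\beta=1-\alpha$. For $\eps\in(0,1)$ and $\ell<r_0$, let $\bar V_t(x):=\fint_{B_{\eps\ell}(x)}V_t$. Suppose for the moment that
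\begin{equation}\label{eq:low}
\|\bar V\|_{L^\infty_{\omega,T,x}}\leq\ell^{-2/p}.
\end{equation}
Since $\ell^{-2/p}\leq\ell^{-2\gamma}$, we then have $(|V|-\ell^{-2\gamma})_+\leq|V-\bar V|$. Jensen's inequality and the identity $\delta_yV=\mathscr{K}\delta_y\theta$ give
\[
\Gamma(\ell^{-2\gamma})\leq\fint_{B_{\eps\ell}}\EE\int_0^T\|\delta_yV_t\|^2_{L^2_x}\dd t\dd y\lesssim\Sigma(\eps\ell).
\]
So there is a constant $K_0$, independent of $\eps$, $\ell$ and $\nu$, such that \eqref{eq:low} implies
\begin{equation}\label{eq:recursion}
\Sigma(\ell)\leq K_0\ell^{2\beta}+K_0\Sigma(\eps\ell).
\end{equation}
We fix $\eps$ so that $K_0\eps^{2\beta}\leq1/2$.

To verify \eqref{eq:low}, take $\eta>0$ and let $\kappa,\nu_0$ be as in \eqref{eq:equi}. Write $\theta=\theta^<+\theta^>$, where $\theta^<:=(-\kappa)\vee\theta\wedge\kappa$. For $\nu\leq\nu_0$ we have $\|\theta_t^>\|_{L^p_x}\leq\eta$ and $\|\theta_t^<\|_{L^{2p}_x}\leq\sqrt{\kappa M}$. By H\"older's inequality and \eqref{eq:CZ},
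\[
\|\bar V_t\|_{L^\infty_x}\lesssim\eta\,(\eps\ell)^{-2/p}+\sqrt\kappa\,(\eps\ell)^{-1/p}=\big(\eta\,\eps^{-2/p}+\sqrt\kappa\,(\ell/\eps)^{1/p}\big)\ell^{-2/p}.
\]
Choosing first $\eta$ and then $\ell_0$ small enough, we obtain \eqref{eq:low} for all $\ell\leq\ell_0$ and $\nu\leq\nu_0$.

Finally, let $N_\nu:=\sup_{\ell\leq\ell_0}\ell^{-2\beta}\Sigma(\ell)$. The gradient bound in \eqref{eq:apriori} gives $\Sigma(\ell)\leq\ell^2M^2/\nu$, so $N_\nu\leq M^2/\nu<\infty$. For $\nu\leq\nu_0$, inequality \eqref{eq:recursion} yields $N_\nu\leq K_0+N_\nu/2$. Thus $N_\nu\leq\max\{2K_0,M^2/\nu_0\}$ for every $\nu\in(0,1)$, and part i) is proved. \qed

\begin{rmk}
Proposition \ref{prop:key} also applies when $p=2$ and $0<\gamma<1/2$, a range not covered by Assumption \ref{ass:beta}. The splitting above gives $\Gamma(\lambda)\lesssim\eta^2+\kappa^2\lambda^{-2}$ for $\nu\leq\nu_0$, while $\Sigma(\ell)\leq\ell^2M^2/\nu_0$ for $\nu>\nu_0$. As $\eta$ is arbitrary, $\Sigma(\ell)\to0$ as $\ell\to0$, uniformly in $\nu$.
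\end{rmk}

\section{Weak existence for the inviscid SPDE}\label{sec:existence}

\subsection{Tightness}

\begin{proof}[Proof of Theorem \ref{thm:main}, part ii)]
Fix $s'\in(s,\beta)$. By part i) and the Gagliardo form of the $H^{s'}_x$-norm,
\[
\sup_\nu\EE\|\theta^\nu\|_{L^2_TH^{s'}_x}^2\lesssim1+\int_{\R^2}\frac{\min\{1,|z|^{2\beta}\}}{|z|^{2+2s'}}\dd z<\infty.
\]
Let $F_j^\nu(t):=\int_0^t\langle f^\nu_\tau,\phi_j\rangle\dd\tau$. The real It\^o process $\langle\theta^\nu,\phi_j\rangle-F_j^\nu$ has initial value, drift and diffusion coefficient bounded by a constant independent of $\nu$. This follows from \eqref{eq:CZ}, \eqref{eq:apriori} and
\begin{equation}\label{eq:HS}
\sum_k\|\sigma_k\cdot\nabla\phi\|_{L^2_x}^2=\int\nabla\phi\cdot C(0)\nabla\phi\dd x<\infty\qquad\text{for }\phi\in C_c^\infty.
\end{equation}
By the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, its $C^{1/3}_T$-norm is bounded in expectation, uniformly in $\nu$. Given $\eps>0$, Markov's inequality therefore provides numbers $L_j$ such that each $\theta^\nu$ lies, with probability at least $1-\eps$, in the set
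\[
\mathcal{A}_\nu:=\Big\{\vartheta\in C_T\mathcal{B}:\ \|\vartheta\|_{L^2_TH^{s'}_x}\leq L_0,\quad\|\langle\vartheta,\phi_j\rangle-F^\nu_j\|_{C^{1/3}_T}\leq L_j\ \text{ for all }j\geq1\Big\}.
\]

Let $\{\vartheta^n\}$ be a sequence in $\bigcup_\nu\mathcal{A}_\nu$. For each $j$, the functions $F_j^\nu$ have uniformly bounded variation. By the theorems of Arzel\`a--Ascoli and Helly, along a subsequence $\langle\vartheta^n_t,\phi_j\rangle$ converges for all $t$ and $j$. Hence $\vartheta^n_t\to\vartheta_t$ in $\mathcal{B}$ for all $t$, and $\vartheta\in L^2_TH^{s'}_x$ by Fatou's lemma. The functions $g^n:=w(\vartheta^n-\vartheta)$ are bounded in $L^2_TH^{s'}_x$. Since $w\in L^2_x$, their spatial Fourier transforms are uniformly bounded and tend to zero pointwise. For every $N\geq1$,
\[
\|g^n\|^2_{L^2_TH^s_x}\lesssim N^{2s}\int_0^T\!\!\int_{|\xi|\leq N}|\hat g^n_t(\xi)|^2\dd\xi\dd t+N^{-2(s'-s)}.
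\]
Letting $n\to\infty$ and then $N\to\infty$, we see that $\bigcup_\nu\mathcal{A}_\nu$ is relatively compact in $L^2_T\tilde H^s_x$.

Now restrict $\nu$ to a sequence tending to $0$. Along it $F_j^\nu$ converges uniformly, so these functions are equicontinuous. The convergence of $\langle\vartheta^n_t,\phi_j\rangle$ above is then uniform in $t$, and the corresponding union is relatively compact in $\mathcal{E}$.
\end{proof}

\begin{rmk}
The same argument shows that the whole family is tight in $\mathcal{E}$ if $\{F_j^\nu\}_{\nu\in(0,1)}$ is equicontinuous for each $j$. This condition is also necessary: if the family is tight, the deterministic functions $F_j^\nu$ are the difference of two tight families in $C([0,T])$. For $\nu$ away from $0$, Definition \ref{def:scheme} allows $f^\nu$ to concentrate in time, which is why tightness in $\mathcal{E}$ is stated for $\nu\to0$.
\end{rmk}

\subsection{Identification of the limit}

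\begin{proof}[Proof of Theorem \ref{thm:main}, part iii)]
Let $\mu$ be the limit of the laws of $\theta^{\nu_n}$, where $\nu_n\to0$. By part ii), along a subsequence the joint laws $\PP_n$ of $(\theta^{\nu_n},(W^k)_k)$ converge to a measure $\PP$ on $\mathcal{E}\times C([0,T])^{\N}$ with first marginal $\mu$. Denote the canonical process by $(\theta,(W^k)_k)$. Under each $\PP_n$, the increments of $(W^k)_k$ after time $t$ are independent of the canonical process up to time $t$, and independence is preserved by weak limits. So under $\PP$ the $W^k$ are independent Brownian motions for the canonical filtration, and hence for its usual augmentation. Define $W$ by \eqref{eq:series}.

Since $\theta\in C_T\mathcal{B}$, its paths are bounded by $M$ in $L^r_x\cap L^p_x$ and weakly continuous in $L^2_x$. In particular, $\theta$ is progressively measurable. For each $z$, the functional $\int_0^T\|\delta_z\theta_t\|_{L^2_x}^2\dd t$ is lower semicontinuous on $\mathcal{E}$. Part i) and the Portmanteau theorem thus give $\theta\in\tilde L^2_{\omega,T}\tilde B^\beta_{2,\infty}$.

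It remains to check \eqref{eq:weak}. Fix $\phi$ and $t$, and let $X(\theta)$ denote its left-hand side, with the given data $\theta_0$ and $f$. The functional $X$ is continuous on $\mathcal{E}$. Only the nonlinear term requires comment: if $\vartheta^n\to\vartheta$ in $\mathcal{E}$, then $\vartheta^n\to\vartheta$ strongly and $\mathscr{R}\vartheta^n\to\mathscr{R}\vartheta$ weakly in $L^2([0,T]\times\operatorname{supp}\phi)$.

For the right-hand side we use Riemann sums. Let $G_k(g):=\langle g,\sigma_k\cdot\nabla\phi\rangle$. By \eqref{eq:HS}, the map $(G_k)_k$ is bounded and continuous from $\mathcal{B}$ to $\ell^2(\N)$. With $\tau_m:=\lfloor m\tau\rfloor/m$, set
\[
I_m:=\sum_{k\leq m}\int_0^tG_k(\theta_{\tau_m})\dd W^k_\tau,\qquad e_m:=\int_0^t\sum_k\big|G_k(\theta_\tau)-\one_{\{k\leq m\}}G_k(\theta_{\tau_m})\big|^2\dd\tau.
\]
Being a finite sum, $I_m$ is a continuous function of the canonical process. The $e_m$ are continuous and uniformly bounded, and $e_m\to0$ pointwise. Under $\PP_n$, the viscous equation reads
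\[
X-\sum_k\int_0^tG_k(\theta_\tau)\dd W^k_\tau=\langle\theta_0^{\nu_n}-\theta_0,\phi\rangle+\int_0^t\big(\langle f^{\nu_n}_\tau-f_\tau,\phi\rangle+\nu_n\langle\theta_\tau,\Delta\phi\rangle\big)\dd\tau,
\]
and the right-hand side tends to zero uniformly. By the Portmanteau theorem and It\^o's isometry,
\[
\EE|X-I_m|^2\leq\liminf_{n\to\infty}\EE_n|X-I_m|^2\leq\lim_{n\to\infty}\EE_ne_m=\EE e_m.
\]
Thus $I_m\to X$ in $L^2(\PP)$. By the isometry under $\PP$, the sums $I_m$ also converge to the stochastic integral in \eqref{eq:weak}. This proves \eqref{eq:weak} almost surely for each $t$, and then for all $t$ at once, since both sides are continuous in time.
\end{proof}

\end{document}
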